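\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}
\DeclarePairedDelimiter{\n}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}
\DeclarePairedDelimiter{\fl}{\lfloor}{\rfloor}

\title[Additive energy and affine bases]{Additive energy, Freiman's lemma, and a sharp bound for affine bases}
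\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A\subset\R^d$ be a finite set whose affine span is $\R^d$. We prove that if $d$ exceeds an absolute constant, then $A$ contains an affine basis $S$ whose additive energy with $A$ satisfies
\[E(A,S)\leq \tfrac32|A||S|+|S|^2.\]
This follows from a slightly stronger inequality, which is an equality for the best basis in the product of a cross-polytope and an arithmetic progression of any length $N\geq2$. Mudgal, Schildkraut and Zakharov obtained such a bound with leading constant $2$, and left open whether this is optimal for large $d$ and $|A|$. We also determine the best bound for affine-independent subsets of every smaller size, up to a factor $1+O(1/d)$.
\end{abstract}

\maketitle

\section{Introduction}

A finite set which spans a space of high dimension cannot have a small sumset. The basic statement of this kind is Freiman's lemma \cite{Fr}: if the affine span of a finite set $A\subset\R^d$ has dimension $\dim(A)=d$, then
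\[|A+A|\geq(d+1)|A|-d(d+1)/2.\]
It is now known that a few translates of $A$ account for most of this growth. Jing--Mudgal \cite{JM} found $S\subseteq A$ with $|S|\ll_d1$ and $|A+S|\geq(d+1)|A|-O(d^3)$. Campos--Dahia--Marciano obtained nearly half of Freiman's main term with $|S|\ll d$ in \cite{CDM24}, and nearly all of it, for large $d$ and $|A|/d$, with $|S|\leq d^{O(1)}$ in \cite{CDM26}.

Mudgal--Schildkraut--Zakharov \cite{MSZ} studied the corresponding question for the \emph{additive energy}
\[E(A,S)=|\{(a,b,s,t)\in A^2\times S^2:a+t=b+s\}|.\]
Their main result \cite[Theorem 1.1]{MSZ} provides an affine-independent $S\subseteq A$ with $|S|\gg d$ and $E(A,S)\ll|A||S|$. Its explicit form \cite[Theorem A.1]{MSZ}, whose proof they attribute to GPT-6 Astra, provides an \emph{affine basis} $S\subseteq A$, that is, an affine-independent set of $d+1$ points, with
\begin{equation}\label{eq:MSZ}
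E(A,S)\leq(2d+3)|A|-(2d+2).
\end{equation}
To our knowledge this is the best previous bound. It is attained by a simplex, and it is left open in \cite{MSZ} whether the constant $2$ is optimal when $d$ and $|A|$ are large. We show that the right constant is $3/2$ when $d$ and $|A|/d$ are large, and we find the lower order terms exactly. Put
\[\Theta_d(n)=\frac{2(\fl{d^2/4}-1)}{d-1}\,n+4\fl*{\frac{(d+1)^2}4},\]
so that
\begin{equation}\label{eq:Theta}
\Big(\frac{d+1}2-\frac2{d-1}\Big)n+(d+1)^2-1\leq\Theta_d(n)\leq\frac{d+1}2\,n+(d+1)^2.
\end{equation}

\begin{theorem}\label{thm:main}
There is an absolute constant $d_0$ such that, for $d\geq d_0$, every finite set $A\subset\R^d$ with $\dim(A)=d$ contains an affine basis $S$ with
\begin{equation}\label{eq:main}
E(A,S)\leq(d+1)|A|+\Theta_d(|A|).
\end{equation}
In particular, $E(A,S)\leq\frac32|A||S|+|S|^2$.
\end{theorem}

There is no hypothesis on the size of $A$. To see that \eqref{eq:main} is sharp, let $d\geq3$ and $N\geq2$, and take
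\[A=\{\pm e_1,\dots,\pm e_{d-1}\}\times[N]\subset\R^{d-1}\times\R.\]
Let $S\subseteq A$ be affine-independent of size $k$, with $k_i$ points over $\pm e_i$. The points of $A$ over any $j$ axes span an affine space of dimension $j+1$, so $\sum_i\max(k_i-1,0)\leq2$. Hence at most two unordered pairs in $S$ lie over antipodal vertices. If $s,t\in S$ have last coordinates $h_s,h_t$, then $s-t$ has $N-|h_s-h_t|$ representations as a difference of elements of $A$ when the pair is antipodal, and at least twice as many otherwise. By convexity, the sum of $|h_s-h_t|$ over unordered pairs is at most $(N-1)\fl{k^2/4}$. Therefore
\begin{align}
E(A,S)&\geq k|A|+4\Big(N\binom k2-(N-1)\fl{k^2/4}\Big)-4N\notag\\
&=k|A|+\frac{2(\fl{(k-1)^2/4}-1)}{d-1}|A|+4\fl{k^2/4}.\label{eq:lower}
\end{align}
For $k=d+1$ this is exactly the right hand side of \eqref{eq:main}. Smaller sets $S$ are covered by the following consequence.

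\begin{corollary}\label{cor:k}
Let $d\geq d_0$ and $1\leq k\leq d+1$. Every finite set $A\subset\R^d$ with $\dim(A)=d$ contains an affine-independent set $S$ of size $k$ with
\[E(A,S)\leq\Big(1+\frac{k-1}{2d}\Big)k|A|+k^2.\]
\end{corollary}

Indeed, a uniformly random $k$-element subset of the basis in Theorem \ref{thm:main} has expected energy at most $k|A|+\frac{k(k-1)}{d(d+1)}\Theta_d(|A|)$, and we apply \eqref{eq:Theta}. By \eqref{eq:lower}, Corollary \ref{cor:k} is optimal up to a factor $1+O(1/d)$, uniformly in $k$.

\begin{remark}
Some lower bound on $d$ is needed in \eqref{eq:main}, which fails for $\{0,1\}\times[N]\subset\R^2$ when $N$ is large. We have not computed a value of $d_0$, and we do not know whether the bound $\frac32|A||S|+|S|^2$ holds in every dimension. Treating $d<d_0$ trivially, we obtain $E(A,S)\leq\frac32d|A|+d^2+O(|A|)$ for all $d$.
\end{remark}

\subsection*{Proof Ideas}
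We use the stability method, familiar from extremal graph theory \cite{Si}. Three tools come from \cite[Appendix A]{MSZ}: isotropic position, the fact that long vectors are rare differences in this position, and determinantal measures on bases. With these we show that most of the relevant solutions of $s-t=a-b$ have $a$ close to $s$ or $b$ close to $-s$, and we group the points of $A$ into small clusters accordingly. The principle that many short linear relations force an isotropic configuration to cluster appears in work of Dvir--Saraf--Wigderson \cite{DSW} on locally correctable codes.

We then reweight the determinantal measure to favour the largest and smallest points of each cluster. This halves the off-diagonal energy, for the classical reason that the translates $B+\max B$ and $B+\min B$ meet in just one point; see \cite{BLT} for sumset bounds using few translates. It also shows that a nearly extremal set consists mostly of about $d$ independent fibres over a subspace of dimension at most two. An exchange argument disposes of the remaining points, and for a union of independent fibres we solve the problem exactly.

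\subsection*{Organization}
Section \ref{sec:prelim} collects definitions and basic estimates. In \S\ref{sec:main} we deduce Theorem \ref{thm:main} from two propositions. The exact one is proved in \S\ref{sec:exact}, and the stability statement in \S\ref{sec:stab}.

\subsection*{Notation}
Implied constants in $\ll$ and $O(\cdot)$ are absolute. The notation $o(\cdot)$ refers to $d\to\infty$ and is uniform over any indices present, and $X\sim Y$ means $X=(1+o(1))Y$. We write $[N]=\{1,\dots,N\}$ and $t_+=\max(t,0)$. For finitely supported functions, $\ip{f,g}$, $\n f_1$ and $\n f_2$ are taken with respect to counting measure. For vectors we write $x\cdot y$ and $\n x$, and we put $\n{x\wedge y}^2=\n x^2\n y^2-(x\cdot y)^2$.

\section{Preliminaries}\label{sec:prelim}

Throughout, we set
\[D=d+1,\qquad n=|A|,\qquad m=n/D\geq1,\qquad M=m/2+1.\]
Thus $\Theta_d(n)\sim D^2M$ and $Dn\ll D^2M\ll Dn$. We identify $A$ with $A\times\{1\}\subset\R^D$, so that affine bases become linear bases. The \emph{height} of a vector is its last coordinate. A linear subspace of $\R^D$ is \emph{thin} if its vectors of height $0$ form a space of dimension at most one. In particular, thin subspaces have dimension at most two. We order $\R^D$ lexicographically; this order is invariant under translation.

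For finite sets $X,S$, write
\[r_X(v)=|\{(a,b)\in X^2:a-b=v\}|\quad\text{and}\quad E^*(X,S)=\sum_{s,t\in S,\ s\neq t}r_X(s-t),\]
so that $E(X,S)=|X||S|+E^*(X,S)$. Since $E(X,S)^{1/2}=\n{\1_X*\1_S}_2$, this square root is subadditive under unions in either argument. We refer to this as the triangle inequality.

The next lemma is a cruder form of \cite[Lemma A.4]{MSZ} which also applies to sums.

\begin{lemma}\label{lem:long}
Let $X$ be a finite set of vectors and let $\pi$ be a linear map to a Euclidean space such that $\sum_{a\in X}(\pi a\cdot u)^2=\kappa\n u^2$ for all $u$. If $\pi v\neq0$, then each of the equations $a-b=v$ and $a+b=v$ has at most $4\kappa/\n{\pi v}^2$ solutions in $X^2$.
\end{lemma}

\begin{proof}
Every solution satisfies $(\pi a\cdot\pi v)^2+(\pi b\cdot\pi v)^2\geq\n{\pi v}^4/2$. Sum this over the solutions, noting that each of $a,b$ determines the other.
\end{proof}

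We use the following standard fact on determinantal measures; see \cite[\S5]{Ly} or \cite[Appendix A]{MSZ}.

\begin{lemma}\label{lem:dpp}
Let $(u_a)_{a\in X}$ be a finite family of vectors in a Euclidean space with $\sum_au_au_a^\intercal=I$. There is a random set $S\subseteq X$ such that $(u_a)_{a\in S}$ is always a basis and $\Pr[a,b\in S]=\n{u_a\wedge u_b}^2$ for all $a\neq b$.
\end{lemma}

Since $x\wedge y=\pm x\wedge(x\pm y)$, we have
\begin{equation}\label{eq:wedge}
\n{x\wedge y}^2\leq\min(\n x^2,\n y^2)\,\n{x\pm y}^2.
\end{equation}
This gives a version of \eqref{eq:MSZ} relative to a subspace $V$. We write $\equiv$ for congruence modulo $V$. The \emph{rank} of a set modulo $V$ is the dimension of its span in $\R^D/V$.

\begin{lemma}\label{lem:crude}
Let $X\subset\R^D$ be finite, of rank $\rho$ modulo $V$. There are $y_1,\dots,y_\rho\in X$, linearly independent modulo $V$, such that $E^*(X,\{y_1',\dots,y_\rho'\})\leq4\rho|X|$ whenever $y_i'\equiv\pm y_i$ for all $i$.
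\end{lemma}

\begin{proof}
Let $u_a$ be the image of $a\in X$ in $\R^D/V$, and give the span of these vectors the inner product for which $\sum_au_au_a^\intercal=I$. Sample $\{y_1,\dots,y_\rho\}$ as in Lemma \ref{lem:dpp}. By Lemma \ref{lem:long}, the energy in question is at most $\sum_{i\neq j}\max_\pm4\n{u_{y_i}\pm u_{y_j}}^{-2}$. By \eqref{eq:wedge}, this has expectation at most $\sum_{a,b}4\n{u_a}^2=4\rho|X|$.
\end{proof}

A \emph{cell} is a non-empty set $C\subseteq A$ together with a partition into two \emph{sides}, one of which may be empty. If $x\in C$ lies in the side $C'$ and the other side is $C''$, define
\[\phi_x=\1_{x-C'}+\1_{x+C''}.\]
The two sets here have heights $0$ and $2$, so $\phi_x$ is the indicator function of a set of size $|C|$. Let $V_C$ be the span of the supports of all the $\phi_x$ with $x\in C$.

The \emph{length} of a non-empty side is its maximum minus its minimum. Fix a non-empty side $P$ of greatest length, and let $Q$ be the other side. We call $x^+=\max P$ and $x^-=\min P$ the \emph{top} and the \emph{bottom} of $C$, and put
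\[\phi^\pm=\phi_{x^\pm},\qquad\psi=(\phi^++\phi^-)/2.\]

\begin{lemma}\label{lem:half}
At each of the heights $0$ and $2$, every point of $\supp\phi^+$ is greater than or equal to every point of $\supp\phi^-$. Consequently $\ip{\phi^+,\phi^-}\leq2$, we have $\psi\leq1/2$ outside a set of at most two points, and
\[\n\psi_2^2=\ip{\phi^\pm,\psi}\leq|C|/2+1.\]
\end{lemma}

\begin{proof}
For $a,b\in P$ we have $x^+-a\geq0\geq x^--b$. For $a,b\in Q$ we have $x^++a\geq x^-+b$, because $b-a\leq x^+-x^-$. So the supports share at most one point at each height, and the rest follows.
\end{proof}

Given a subspace $V$, a \emph{class} modulo $V$ is a set $\{b\in A:b\equiv\pm a\}$ with $a\in A\setminus V$. We regard it as a cell whose sides are its intersections with $a+V$ and $-a+V$. Classes are \emph{independent} if their representatives are linearly independent modulo $V$.

\begin{lemma}\label{lem:classes}
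Let $X$ be a union of independent classes modulo $V$.
\begin{enumerate}[(a)]
\item If $s,t\in X$ lie in different classes, then $r_X(s-t)=\ip{\phi_s,\phi_t}$.
\item If $s,t$ lie on opposite sides of a class $C\subseteq X$, then $r_X(s-t)\leq|C|/2$.
\item If $v\notin V$, then $r_X(v)$ is at most the size of the largest class in $X$.
\item For each $z\in A\setminus X$ there is a family of at most three classes whose union contains $a,b,c$ whenever $z=a+b-c$ with $a,b,c\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $s-t=a-b\notin V$ with $s,t,a,b\in X$. By independence, either $(a,b)\equiv(s,t)$ or $(a,b)\equiv(-t,-s)$. In (a), solutions of these two kinds correspond to the common points $s-a=t-b$ and $s+b=t+a$ of the two supports. In (b) the two kinds coincide, and $a$ and $b$ lie on prescribed opposite sides of $C$. Part (c) follows from (a) and (b). In (d), no two of $a,b,-c$ can cancel modulo $V$, since $z\notin X$. So each of their classes occurs in the unique expansion of $z$ modulo $V$ in terms of class representatives, and this expansion has at most three terms.
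\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We deduce Theorem \ref{thm:main} from two propositions. The first describes nearly extremal sets.

\begin{prop}\label{prop:stab}
Let $A$ run through a sequence of sets with $\dim(A)=d\to\infty$, and suppose that every basis $S\subseteq A$ has $E^*(A,S)\geq(1-o(1))D^2M$. Then there are a thin subspace $V$ and $(1-o(1))D$ independent classes $H_i$ modulo $V$ such that
\begin{enumerate}[(1)]
\item $|H_i|\sim m$ and $V_{H_i}=V$;
\item there is a linear form $\ell_i$, vanishing on $V$ and taking values $\pm1$ on $H_i$, with $\sum_{a\in A\setminus H_i}\ell_i(a)^2=o(m)$.
\end{enumerate}
\end{prop}

The second gives the exact bound for unions of independent classes.

\begin{prop}\label{prop:exact}
Let $d$ be sufficiently large and let $V$ be thin. Let $X$ be a union of $q=D-\dim V$ independent classes $C$ modulo $V$, at least $3q/4$ of which satisfy $V_C=V$. Then $X$ contains a basis $S$ of $\R^D$ with $E^*(X,S)\leq\Theta_d(|X|)$.
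\end{prop}

Suppose that Theorem \ref{thm:main} is false, and let $A$ run through counterexamples with $d\to\infty$. Every basis $S\subseteq A$ then has $E^*(A,S)>\Theta_d(n)$, so Proposition \ref{prop:stab} applies. Call the classes $H_i$ \emph{heavy}, let $H$ be their union, and put $J_0=A\setminus H$. Then $|J_0|=o(n)$. We first show that $J_0$ also has small rank.

\begin{lemma}\label{lem:rank}
The rank of $J_0$ modulo $V$ is $o(D)$.
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, the rank is at least $\beta D$ for a fixed $0<\beta\leq1/2$. Taking a subset of the points in Lemma \ref{lem:crude}, we find $Y\subseteq J_0$ of size $\fl{\beta D}$, independent modulo $V$, with $E(J_0,Y)\leq5D|J_0|=o(Dn)$. Choose $(1-\beta-o(1))D$ heavy classes which, together with $Y$, are independent modulo $V$. Form $T$ by taking the top or the bottom of each, uniformly and independently. By Lemmas \ref{lem:half} and \ref{lem:classes}(a), some outcome has
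\[E^*(H,T)\leq((1-\beta)^2+o(1))D^2M.\]
By Lemma \ref{lem:classes}(c), all distinct $s,t\in T\cup Y$ have $r_H(s-t)\leq(1+o(1))m\leq(2+o(1))M$. By Lemma \ref{lem:classes}(d), for each $s\in Y$ at most three $t\in T$ have $r_H(s-t)\neq0$. Thus
\begin{equation}\label{eq:gain}
E^*(H,T\cup Y)\leq((1-\beta)^2+2\beta^2+o(1))D^2M.
\end{equation}

Next, let $s\in H_i$ and $t\in H_j$ with $i\neq j$. As $|\ell_i|$ is constant on $H_j$, property (2) gives $\ell_i(t)=o(1)$. So in any solution of $a-b=s-t$, one of $|\ell_i(a)|,|\ell_i(b)|$ is at least $1/3$. Using (2) again, we get $r_{J_0}(s-t)=o(m)$. Hence $E(J_0,T)=o(Dn)$.

Finally, Lemma \ref{lem:crude}, applied to $A$ modulo $\spn(T\cup Y)$, gives a set $Y'\subseteq A$ of size $o(D)$ such that $S=T\cup Y\cup Y'$ is a basis and $E(A,Y')=o(Dn)$. By the triangle inequality,
\[E(A,S)^{1/2}\leq E(H,T\cup Y)^{1/2}+o(\sqrt{Dn}).\]
So $E^*(A,S)$ also obeys the bound in \eqref{eq:gain}. Since $(1-\beta)^2+2\beta^2<1$, this is a contradiction.
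\end{proof}

We now pass to a union of independent classes, at a cost which is small for each discarded point.

\begin{lemma}\label{lem:discard}
There is a union $X$ of $q=D-\dim V$ independent classes, all but $o(D)$ of them heavy, such that every basis $S\subseteq X$ of $\R^D$ satisfies
\[E^*(A,S)\leq E^*(X,S)+o(D)\,|A\setminus X|.\]
\end{lemma}

\begin{proof}
Among all families of $q$ independent classes, let $\mathcal B$ have the largest union, and let $J$ be the complement of this union in $A$. The heavy classes extend to such a family, so $|J|\leq|J_0|=o(n)$. Thus $J$ contains only $o(D)$ heavy classes, and by Lemma \ref{lem:rank} it has rank $\rho=o(D)$ modulo $V$.

Apply Lemma \ref{lem:crude} to $J$. Extend the classes of the resulting points $y_1,\dots,y_\rho$ to $q$ independent classes using members of $\mathcal B$, and let $X$ be their union. Put $Z=A\setminus X$, and let $K$ be the union of the $\rho$ unused members of $\mathcal B$. Then $K\subseteq Z\subseteq J\cup K$, and $|J|\leq|Z|$ by the choice of $\mathcal B$. The set $Z$ has rank at most $2\rho$ modulo $V$, so it contains at most $2\rho$ heavy classes.

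A basis $S\subseteq X$ consists of a set $S_1$ with one point from each class of $X$, and at most two further points. Consider solutions of $s-t=a-b$ with $s,t\in S$ distinct and $a,b\in A$. By Lemma \ref{lem:classes}(d), there are $O(|Z|)$ solutions in which exactly one of $a,b$ lies in $Z$. It therefore suffices to show that $E^*(Z,S)\ll(\rho+1)|Z|$.

Let $S'$ be the set of points of $S$ that are congruent to another point of $S$ modulo $U=V+\spn Z$. If the cosets of $U$ meet $S_1$ in $k_1,k_2,\dots$ points, then $\sum_i(k_i-1)_+\leq2\rho$ by independence. Hence $|S'|\leq4\rho+4$. With $S''=S'\cap S_1$, the triangle inequality gives
\[E^*(Z,S)\leq E(Z,S')\ll E(J,S'')+E(K,S'')+|Z|.\]
The diagonal contributions on the right are $O((\rho+1)|Z|)$. If $s,t\in S''$ are distinct and $r_J(s-t)\neq0$, then independence forces both to lie in the classes of $y_1,\dots,y_\rho$. So $E^*(J,S'')\leq4\rho|J|$. Lastly, given $a\in K$, there are at most $2\rho$ choices for $b\in K$ modulo $V$, and $a-b$ modulo $V$ determines the pair $(s,t)$. So $E^*(K,S'')\leq2\rho|K|$, and the lemma follows.
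\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:exact} to the set $X$ from Lemma \ref{lem:discard}. The affine function $\Theta_d$ has slope at least $D/2-1$, so for large $d$ we obtain a basis $S$ with
\[E^*(A,S)\leq\Theta_d(|X|)+o(D)\,|A\setminus X|\leq\Theta_d(n).\]
This contradicts the choice of $A$.
\end{proof}

\section{Unions of independent classes}\label{sec:exact}

In this section we prove Proposition \ref{prop:exact}. There are three kinds of thin subspace, and we treat them in turn, using Lemma \ref{lem:classes}(a) and (b) throughout.

\subsection{No non-zero vector of $V$ has height $0$}
Here $\dim V\leq1$ and every class has at most two points. Take one point from each class. If $\dim V=1$, add the second point of a class with $V_C=V$; the sum of the two points of this class spans $V$. This gives a basis $S$. Writing $C_s$ for the class of $s$, we have $r_X(s-t)\leq|C_s|\leq|C_s|/2+1$ for distinct $s,t\in S$. Since $\sum_{s\in S}|C_s|\leq|X|+2$, it follows from \eqref{eq:Theta} that
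\[E^*(X,S)\leq d(|X|/2+1+D)=d|X|/2+D^2-1\leq\Theta_d(|X|).\]

\subsection{$V$ is a line of height $0$}
Now each class lies in a single translate of $V$. Label the classes $C_0,\dots,C_p$, where $p=d-1$ and $C_0$ has the greatest length. This length $v$ is non-zero and satisfies $r_X(v)\leq d$. Form a basis $S$ from the top and bottom of $C_0$, the tops of $\fl{p/2}$ uniformly chosen other classes, and the bottoms of the rest.

If $s$ is a top and $t$ is the bottom of another class, then $r_X(s-t)=1$. If $s\in C_i$ and $t\in C_j$ are both tops or both bottoms, then $r_X(s-t)\leq\min(|C_i|,|C_j|)$. For distinct $i,j\geq1$, the latter event has probability at most $(p-1)/(2p)$. Using $2\min(|C_i|,|C_0|)\leq(3|C_i|+|C_0|)/2$, we obtain
\begin{align*}
\mathbb E\,E^*(X,S)&\leq\Big(\frac{(p-1)^2}{2p}+\frac32\Big)\sum_{i=1}^p|C_i|+\frac p2|C_0|+\frac{D^2}2+2d\\
&\leq\Big(\frac d2+\frac1{2(d-1)}\Big)|X|+\frac{D^2}2+2d.
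\end{align*}
By \eqref{eq:Theta}, this is at most $\Theta_d(|X|)$ for large $d$.

\subsection{$V$ is a plane}
This case contains the extremal example, so every error must be paid for by a corresponding gain. There are $q=d-1$ classes $C_1,\dots,C_q$, and we attach the subscript $i$ to the objects associated with $C_i$. Put
\[\mu=\frac{|X|}q,\qquad\delta_{ij}=\n{\psi_i-\psi_j}_2^2,\qquad\sigma=\frac1{q^2}\sum_{i,j}\delta_{ij}.\]
The function $2\psi_i$ is integer-valued, so $\n{\psi_i-\psi_j}_1\leq2\delta_{ij}$. View $2\psi_i$ as a multiset. By Lemma \ref{lem:half}, its upper and lower halves at each height are given by $\phi_i^+$ and $\phi_i^-$. Inserting or deleting one element of a multiset changes each half by $O(1)$ elements. Hence
\begin{equation}\label{eq:lip}
\big||C_i|-|C_j|\big|+\n{\psi_i-\psi_j}_1+\n{\phi_i^\pm-\phi_j^\pm}_1\ll\delta_{ij}.
\end{equation}

At least half of the indices $i$ satisfy $\sum_j\delta_{ij}\leq2q\sigma$. We may therefore assume that this holds for $i=1,2$ and that $V_{C_1}=V_{C_2}=V$. Averaging $\delta_{12}\leq2\delta_{1j}+2\delta_{2j}$ and \eqref{eq:lip} over $j$, we get
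\begin{equation}\label{eq:avg}
\delta_{12}+\big||C_1|-\mu\big|+\big||C_2|-\mu\big|\ll\sigma\quad\text{and}\quad\sum_i\big||C_i|-\mu\big|\ll D\sigma.
\end{equation}

For $i=1,2$, the condition $\dim V_{C_i}=2$ implies that $Q_i\neq\emptyset$ and $x_i^+>x_i^-$. Put $y_i^+=\max Q_i$ and $y_i^-=\min Q_i$. Since $x_i^++y_i^+>x_i^-+y_i^-$ for both $i$, we may assume, after exchanging $C_1$ and $C_2$ if necessary, that $x_1^++y_1^+>x_2^-+y_2^-$. These two sums are distinct vectors of height $2$ in $V$, so they span $V$. Thus
\[S_0=\{x_1^+,y_1^+,x_2^-,y_2^-\},\]
together with one point from each of the other $p=d-3$ classes, is a basis $S$.

We choose these other points at random. Fix a matching with $\fl{p/2}$ edges on $\{3,\dots,q\}$. For each edge, take the top of one of its classes and the bottom of the other, deciding by a fair coin. If a class is left over, take its top or bottom by a fair coin. All coins are independent. Since $\delta_{ij}\leq2\delta_{1i}+2\delta_{1j}$, the sum of $\delta_{ij}$ over the matching is $O(D\sigma)$. Put
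\[\theta_1=\n{\phi_{y_1^+}-\phi_1^+}_1,\qquad\theta_2=\n{\phi_{y_2^-}-\phi_2^-}_1,\qquad\theta=\theta_1+\theta_2.\]
The ordered pairs contributing to $\mathbb E\,E^*(X,S)$ are of four types.

\smallskip\noindent\emph{Pairs inside $S_0$.}
The four ordered pairs within a class contribute at most $\mu/2+O(\sigma)$ each. For each of the other eight, the two functions involved are within $O(\sigma+\theta)$ of $\phi_1^+$ and $\phi_1^-$ in $\ell^1$, so the pair contributes at most $2+O(\sigma+\theta)$. The total is at most
\begin{equation}\label{eq:c1}
2\mu+16+O(\sigma+\theta).
\end{equation}

\smallskip\noindent\emph{Pairs with one point in $S_0$.}
The equation $a-b=x_1^--y_1^+$ has exactly one solution in $P_1\times Q_1$. This means that the supports of $\phi_{y_1^+}$ and $\phi_1^-$ share exactly one point at each height. Also $\ip{\phi_{y_1^+},\phi_1^+}=|C_1|-\theta_1/2$. Hence
\[\ip{\phi_{y_1^+},\psi_1}=|C_1|/2+1-\theta_1/4,\quad\text{and similarly}\quad\ip{\phi_{y_2^-},\psi_2}=|C_2|/2+1-\theta_2/4.\]
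For $x_1^+$ and $x_2^-$ we use Lemma \ref{lem:half}. By \eqref{eq:lip} and \eqref{eq:avg}, the contribution is
\begin{equation}\label{eq:c2}
2\sum_{s\in S_0}\sum_{j\geq3}\ip{\phi_s,\psi_j}\leq8p(\mu/2+1)-p\theta/2+O(D\sigma).
\end{equation}

\smallskip\noindent\emph{Matched pairs.}
As $\ip{\phi_i^+,\phi_j^-}\leq2+O(\delta_{ij})$, these contribute at most
\begin{equation}\label{eq:c3}
4\fl{p/2}+O(D\sigma).
\end{equation}

\smallskip\noindent\emph{The remaining pairs.}
These are indexed by a set $\mathcal U\subset[q]^2$ of size $p(p-1)-2\fl{p/2}$. By Lemma \ref{lem:half}, the pair $(i,j)\in\mathcal U$ contributes
\[\ip{\psi_i,\psi_j}\leq\frac\mu2+1+g_{ij},\quad\text{where}\quad g_{ij}=\frac{|C_i|+|C_j|-2\mu}4-\frac{\delta_{ij}}2.\]
The sum of $g_{ij}$ over $[q]^2$ is $-q^2\sigma/2$. A pair outside $\mathcal U$ is diagonal, is matched, or involves $1$ or $2$, and the sum of $|g_{ij}|$ over such pairs is $O(D\sigma)$. So the contribution is at most
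\begin{equation}\label{eq:c4}
|\mathcal U|(\mu/2+1)-q^2\sigma/2+O(D\sigma).
\end{equation}

Add \eqref{eq:c1}--\eqref{eq:c4}. For large $d$, the terms $-q^2\sigma/2-p\theta/2$ absorb all the errors. Writing $\iota=p-2\fl{p/2}$, so that $|\mathcal U|=p^2-2p+\iota$, we are left with
\[\mathbb E\,E^*(X,S)\leq(p^2+6p+4+\iota)\frac\mu2+(p+4)^2-\iota=\frac{d^2-5+\iota}{2(d-1)}|X|+D^2-\iota.\]
Since $\iota=1$ exactly when $d$ is even, the right hand side equals $\Theta_d(|X|)$. This proves Proposition \ref{prop:exact}.

\section{Nearly extremal sets}\label{sec:stab}

It remains to prove Proposition \ref{prop:stab}.

\subsection{Measures on a cell}
Call a cell $C$ \emph{straight} if there is a line $L$ such that each side lies in a translate of $L$. In this case $V_C$ is thin. For other cells, Lemma \ref{lem:half} can be improved by a constant factor.

\begin{lemma}\label{lem:bent}
Let $c=1/1680$. If $C$ is not straight, then there is a probability measure $\nu$ on at most three points of $C$ with $\n{\sum_x\nu(x)\phi_x}_2^2\leq(1/2-c)|C|+1$.
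\end{lemma}

\begin{proof}
We first find $y\in C$ for which $k=|\supp\phi_y\setminus\supp\psi|$ is at least $|C|/28$. If $|P|<|C|/4$, take any $y\in Q$. Comparing the supports at height $0$ gives $k\geq|Q|-2|P|\geq|C|/4$. So assume $|P|\geq|C|/4$.

Suppose that $P$ is not collinear. Choose an affine function $\ell$ vanishing at $x^\pm$, and $y\in P$, such that $\ell(y)=\max_P|\ell|=1$. If $a\in P$ and $y-a\in\supp\psi$, then one of the points $a-y+x^\pm$ lies in $P$, and moving to it decreases $\ell$ by $1$. So from any point of $P$ we reach, in at most two moves, a point $a$ with $y-a\notin\supp\psi$. Each point can be reached in one move from at most two others. Hence $k\geq|P|/7\geq|C|/28$.

Suppose instead that $P$ is collinear. If $P$ were a single point, then $|Q|\leq1$ and $C$ would be straight. So $P-P$ spans a line $L$, and $Q$ meets at least two translates of $L$. Choose $y\in Q$ with $|Q\cap(y+L)|\leq|Q|/2$. At height $0$ the support of $\psi$ lies in $L$, so $k\geq|Q|/2$. At height $2$ it meets the line containing $y+P$ in at most $2|Q\cap(y+L)|$ points, so $k\geq|P|-|Q|$. Thus $|C|\leq5k$.

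With this $y$, Lemma \ref{lem:half} gives $\ip{\phi_y,\psi}\leq|C|/2+1-|C|/56$. Therefore, for $0\leq t\leq1$,
\[\n{(1-t)\psi+t\phi_y}_2^2\leq\frac{|C|}2+1-\Big(\frac{t(1-t)}{28}-\frac{t^2}2\Big)|C|,\]
and we take $t=1/30$.
\end{proof}

Our error estimates will hold only on average over $A$, so we need measures comparable to the uniform one.

\begin{lemma}\label{lem:spread}
There is an absolute constant $K_0$ such that, for $0<\eps<1/10$, every cell $C$ carries a probability measure $\nu_C$ with $\eps\leq|C|\nu_C(x)\leq1/\eps$ for all $x\in C$, for which $\xi_C=\sum_x\nu_C(x)\phi_x$ satisfies one of the following:
\begin{enumerate}[(i)]
\item $\n{\xi_C}_2^2\leq(1/2-c+K_0\eps)|C|+1$;
\item $\sum_w(\xi_C(w)-1/2)_+\leq1+K_0\eps|C|$, and $\sum_{w\notin V}\xi_C(w)\leq K_0\eps|C|$ for some thin subspace $V$.
\end{enumerate}
In either case, $e_C:=(1/2+K_0\eps)|C|+1-\n{\xi_C}_2^2$ is non-negative.
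\end{lemma}

\begin{proof}
Subsets of $C$ inherit its partition into sides. If $C$ has a straight subset of size at least $(1-3\eps)|C|$, let $C_1$ be such a subset. Otherwise let $C_1=C$. For $1\leq j\leq R=\lceil\eps|C|\rceil$, we choose a probability measure $\nu_j$ on at most three points of $C_j$, and delete its support to form $C_{j+1}$. For $j\leq R$ we have $|C_1\setminus C_j|<3\eps|C|$, and so $|C_j|\geq(1-6\eps)|C|>0$. In the first case, let $\nu_j$ be uniform on the top and bottom of $C_j$. In the second case $C_j$ is not straight, and we take $\nu_j$ from Lemma \ref{lem:bent}.

Set $\nu_C=\eps/|C|+(1-\eps)R^{-1}\sum_j\nu_j$. The $\nu_j$ have disjoint supports, which gives the bounds on $\nu_C$. Let $\xi_j=\sum_x\nu_j(x)\phi_x$, with $\phi_x$ computed in the cell $C_j$. Then $\xi_C$ is within $O(\eps|C|)$ of $R^{-1}\sum_j\xi_j$ in $\ell^1$, and all these functions take values in $[0,1]$. By convexity, we obtain (i) in the second case. In the first case, convexity and Lemma \ref{lem:half} give (ii) with $V=V_{C_1}$. The final claim follows from $\n{\xi_C}_1=|C|$ and
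\begin{equation}\label{eq:square}
t^2\leq t/2+(t-1/2)_+\qquad(0\leq t\leq1).\qedhere
\end{equation}
\end{proof}

\subsection{Clustering}
Give $\R^D$ the inner product for which
\begin{equation}\label{eq:iso}
\sum_{a\in A}(a\cdot v)^2=m\n v^2\quad\text{for all }v\in\R^D.
\end{equation}
In an orthonormal basis this says that $\sum_aaa^\intercal=mI$, so $\sum_a\n a^2=n$. Set
\[\eps=1/\log D,\qquad\gamma=\eps^5,\qquad\tau=D^{-1/4},\]
and let $\tO(\cdot)$ hide bounded powers of $\log D$. We use the pseudometric $\dist(x,y)=\min_\pm\n{x\pm y}$.

Call $x\in A$ \emph{moderate} if $\gamma\leq\n x^2\leq1/\gamma$. For such $x$, put
\[N(x)=\{a\in A:|a\cdot x|\geq\gamma/3\}\quad\text{and}\quad B(x)=\{a\in A:\dist(a,x)\leq\tau\}.\]
By \eqref{eq:iso} we have $|N(x)|\leq9\gamma^{-3}m$. Also, $N(x)$ contains every $a\in A$ with $\dist(a,x)\leq\sqrt\gamma/2$. Call a moderate point $x$ \emph{rich} if $|B(x)|\geq\gamma m$. Join two rich points if their balls $B(\cdot)$ intersect, and define a \emph{cluster} to be the union of the balls over a component of this graph. Distinct clusters are disjoint.

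No shortest path $x_0,x_1,\dots$ in this graph has length $\lceil20\gamma^{-4}\rceil$. Otherwise $B(x_0),B(x_2),\dots$ would be disjoint subsets of $N(x_0)$ of total size at least $10\gamma^{-3}m$. So, fixing a rich point $x_C$ in each cluster $C$, we have
\begin{equation}\label{eq:diam}
\dist(a,x_C)=\tO(\tau)\quad\text{for all }a\in C.
\end{equation}
We make $C$ a cell, with sides consisting of the points near $x_C$ and the points near $-x_C$. From now on $\phi_x$ refers to these cells, and $\phi_x=0$ if $x$ is in no cluster.

\begin{lemma}\label{lem:error}
We have
\[\sum_{x,y\in A,\ x\neq y}\frac{\n{x\wedge y}^2}{m^2}\big(r_A(x-y)-\ip{\phi_x,\phi_y}\big)_+\ll\gamma Dn.\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:long} and \eqref{eq:wedge}, each term is at most $4\min(\n x^2,\n y^2)/m$. So the pairs with $\n x^2<\gamma$ contribute at most $4\gamma Dn$. At most $\gamma n$ points $x$ have $\n x^2>1/\gamma$, and each contributes at most $\sum_y4\n y^2/m=4D$. The same bounds hold with $x$ and $y$ exchanged. Moderate pairs with $y\in N(x)$ contribute $\tO(n)$.

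It remains to consider moderate $x,y$ with $|x\cdot y|<\gamma/3$. If $x-y=a-b$, then $\n x^2=x\cdot y+x\cdot a-x\cdot b$, so $a\in N(x)$ or $b\in N(x)$. Call the solution \emph{close} if one of the vectors
\begin{equation}\label{eq:two}
x-a=y-b,\qquad x+b=y+a
\end{equation}
has norm at most $\tau$. By Lemma \ref{lem:long}, a given pair $(x,a)$, or a given pair $(x,b)$, extends to at most $4m/\tau^2$ solutions which are not close. So there are $\tO(nm^2/\tau^2)$ such solutions in all. Each has weight at most $(\gamma m)^{-2}$, and together they contribute $\tO(n\sqrt D)$.

If $x$ or $y$ is not rich, there are at most $2\gamma m$ close solutions. Since the weights $\n{x\wedge y}^2/m^2$ sum to at most $D^2$, these contribute at most $2\gamma Dn$. If both are rich, then the short vector in \eqref{eq:two} lies in $\supp\phi_x\cap\supp\phi_y$ and determines the solution. So there are at most $\ip{\phi_x,\phi_y}$ close solutions.
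\end{proof}

\subsection{A reweighted distribution on bases}
For each cluster $C$, take $\nu_C$ and $\xi_C$ from Lemma \ref{lem:spread}, and put $\lambda_C=|C|\n{x_C}^2/m$. By \eqref{eq:iso} and \eqref{eq:diam} we have $m\n{x_C}^2\geq(1-o(1))|C|\n{x_C}^4$, and also $\n a\sim\n{x_C}$ for $a\in C$. Hence
\begin{equation}\label{eq:lambda}
\lambda_C\leq1+o(1)\quad\text{and}\quad\Lambda:=\sum_C\lambda_C\leq(1+o(1))D.
\end{equation}

\begin{lemma}\label{lem:basis}
There is a basis $S\subseteq A$ with $E^*(A,S)\leq\n{\sum_C\lambda_C\xi_C}_2^2+o(Dn)$.
\end{lemma}

\begin{proof}
Let $\omega(x)=|C|\nu_C(x)$ if $x$ lies in a cluster $C$, and $\omega(x)=1$ otherwise. Put
\[G=\frac1m\sum_{x\in A}\omega(x)xx^\intercal,\qquad u_x=\Big(\frac{\omega(x)}m\Big)^{1/2}G^{-1/2}x,\qquad p_x=\n{u_x}^2.\]
Since $\eps\leq\omega\leq1/\eps$, all eigenvalues of $G$ are at least $\eps$, and
\[\n{u_x\wedge u_y}^2\leq\min\big(p_xp_y,\ \eps^{-4}m^{-2}\n{x\wedge y}^2\big).\]
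We have $\sum_xu_xu_x^\intercal=I$, so we may sample a basis $S$ by Lemma \ref{lem:dpp}. Lemma \ref{lem:error} then gives
\begin{equation}\label{eq:expect}
\mathbb E\,E^*(A,S)\leq\n[\Big]{\sum_xp_x\phi_x}_2^2+O(\eps Dn).
\end{equation}

Because $\omega$ has mean $1$ on each cluster,
\[G-I=\frac1m\sum_C\sum_{x\in C}(\omega(x)-1)(xx^\intercal-x_Cx_C^\intercal).\]
By \eqref{eq:diam}, this matrix has trace norm $\tO(\tau D)$, and hence so does $G^{-1}-I=G^{-1}(I-G)$. Diagonalising the latter and using \eqref{eq:iso}, we find that
\[\sum_{x\in A}\Big|p_x-\frac{\omega(x)\n x^2}m\Big|\leq\frac1{\eps m}\sum_{x\in A}|x^\intercal(G^{-1}-I)x|=\tO(\tau D).\]
Another application of \eqref{eq:diam} yields $\sum_C\sum_{x\in C}|p_x-\lambda_C\nu_C(x)|=\tO(\tau D)$. Each cluster $C$ lies in $N(x_C)$, so $\n{\phi_x}_2=\tO(\sqrt m)$. Thus $\sum_xp_x\phi_x$ and $\sum_C\lambda_C\xi_C$ have norm $\tO(D\sqrt m)$, and their difference has norm $\tO(\tau D\sqrt m)$. The lemma now follows from \eqref{eq:expect}.
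\end{proof}

\subsection{Finding the subspace}
We finish by examining when the bound in Lemma \ref{lem:basis} can be as large as $D^2M$.

\begin{proof}[Proof of Proposition \ref{prop:stab}]
By the hypothesis and Lemma \ref{lem:basis}, we have $\Lambda>0$, and $\bar\xi=\Lambda^{-1}\sum_C\lambda_C\xi_C$ satisfies $\Lambda^2\n{\bar\xi}_2^2\geq(1-o(1))D^2M$. On the other hand, \eqref{eq:lambda} and $\sum_C|C|\leq n$ give
\[\Lambda\n{\bar\xi}_2^2+\sum_C\lambda_C\big(\n{\xi_C-\bar\xi}_2^2+e_C\big)=\sum_C\lambda_C\big((1/2+K_0\eps)|C|+1\big)\leq(1+o(1))DM.\]
Together with \eqref{eq:lambda}, these inequalities show that $\Lambda\sim D$, that $\n{\bar\xi}_2^2\sim M$, and that the sum on the left is $o(n)$. So, after discarding clusters of total $\lambda$-weight $o(D)$, we have
\begin{equation}\label{eq:typical}
\n{\xi_C-\bar\xi}_2^2+e_C=o(m).
\end{equation}
The remaining clusters satisfy $\n{\xi_C}_2^2=M+o(m)$, hence $|C|\sim m$, and hence alternative (ii) of Lemma \ref{lem:spread}. There are at most $(1+o(1))D$ of them, and their total weight is $(1+o(1))D$. In view of \eqref{eq:lambda}, we can therefore keep $(1-o(1))D$ of them with $\lambda_C\sim1$. Call these \emph{typical}. All their points have norm $1+o(1)$.

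By (ii), there is a thin subspace $V$ such that
\begin{equation}\label{eq:V}
\sum_{w\notin V}\xi_{C_0}(w)=o(m)\quad\text{for some typical cluster }C_0.
\end{equation}
Let $C$ be any typical cluster. By \eqref{eq:typical} and \eqref{eq:V}, we have $\sum_{w\notin V}\xi_C(w)^2=o(m)$. So \eqref{eq:square} and (ii) give
\[\frac m2+1-o(m)\leq\sum_{w\in V}\xi_C(w)^2\leq\frac12\sum_{w\in V}\xi_C(w)+1+o(m).\]
Thus $\xi_C$ has mass $o(m)$ outside $V$, and some $x\in C$ has $|V\cap\supp\phi_x|\sim m$. Let $\Pi$ be the orthogonal projection onto $V^\perp$, and put
\[h_C=\Pi x,\qquad H_C=\{a\in A:\Pi a=\pm h_C\}.\]
Then $|H_C\cap C|\sim m$. Since $\sum_{a\in A}\n{a-\Pi a}^2=m\dim V\leq2m$, all but $o(D)$ typical clusters have $\n{h_C}\sim1$. We restrict attention to these, for which $H_C$ is a class modulo $V$.

The form $\ell_C(a)=(a\cdot h_C)/\n{h_C}^2$ vanishes on $V$, equals $\pm1$ on $H_C$, and has $\sum_{a\in A}\ell_C(a)^2\sim m$ by \eqref{eq:iso}. This gives $|H_C|\sim m$ and property (2). As the clusters are disjoint, \eqref{eq:iso} also gives
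\[\sum_C|H_C\cap C|\,(h_C\cdot v)^2\leq m\n v^2\quad\text{for all }v.\]
So $\sum_Ch_Ch_C^\intercal$ has operator norm at most $1+o(1)$ and trace $(1+o(1))D$. Its rank is therefore $(1-o(1))D$, and we can select this many independent classes $H_C$.

It remains to arrange that $V_{H_C}=V$. Certainly $V_{H_C}\subseteq V$. For $y\in C\cap H_C$ we have $V\cap\supp\phi_y\subseteq V_{H_C}$, while for $y\in C\setminus H_C$ we have $|V\cap\supp\phi_y|\leq|C\setminus H_C|=o(m)$. Hence $\xi_C$ has mass $o(m)$ outside $V_{H_C}$; that is, the thin subspace $V_{H_C}$ also satisfies \eqref{eq:V}. If $V_{H_C}\neq V$ for some selected class, we replace $V$ by $V_{H_C}$ and repeat the argument from \eqref{eq:V}. As $\dim V\leq2$, this happens at most twice, and the proof is complete.
\end{proof}

\end{document}
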